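# The critical memory exponent of nonlinear Hawkes processes is 3/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Outside the contraction regime, the known uniqueness theorems for nonlinear Hawkes processes require a kernel with a first moment, that is, decay $t^{-\alpha}$ with $\alpha>2$. We show that the true threshold is $3/2$. For $\alpha>3/2$ and rates bounded below, we prove uniqueness, stability in variation and perfect simulation, allowing inhibition and unbounded intensities. In the other direction, we construct a one-dimensional Hawkes process with rate function $2+\tanh$ and kernel $O(t^{-3/2+o(1)})$ that spontaneously breaks time-translation symmetry. We also obtain perfect simulation throughout the contraction regime, for kernels with an integrable monotone envelope, including on infinite networks.

## 1. Introduction

A nonlinear Hawkes process indexed by a finite or countable set $I$ has intensities

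$$\lambda_i(t)=\varphi_i\Big(\sum_{j\in I}\int_{(-\infty,t)}h_{ij}(t-s)\,N_j(ds)\Big).\tag{1}$$

The kernels may have either sign. The functions $\varphi_i\ge0$ are Lipschitz, and after rescaling the kernels we take them 1-Lipschitz. A *solution* is a point process on $\mathbb R$ that has intensities (1) with respect to its own history. We ask when the dynamics has a single equilibrium, and when that equilibrium can be sampled exactly.

### Previous results

**Uniqueness.** Brémaud and Massoulié [4] proved existence and uniqueness of a stationary solution with finite intensity in two cases. The first is the *contraction regime*, where $(\|h_{ij}\|_1)$ has spectral radius below 1. In the second, the rates are bounded and $\int t|h_{ij}(t)|\,dt<\infty$. Later non-contractive results [7, 15, 22] allow unbounded rates, but still need at least a first moment.

**Perfect simulation.** Linear processes can be simulated through their clusters [6, 18]. For nonlinear processes, Kalikow decompositions and clans of ancestors were used by Hodara and Löcherbach [12], by Phi, Löcherbach and Reynaud-Bouret [21], and recently in [10]. These methods need bounded intensities and a subcritical clan. For unbounded intensities, [21], which is our starting point, can only simulate forward from an empty past.

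**Non-uniqueness.** There can be several stationary solutions when the rate vanishes, as for critical linear processes [5]. I know of no earlier Hawkes example with rates bounded above and away from zero.

For discrete-time chains of infinite order, non-uniqueness is due to Bramson and Kalikow [3]; see also Hulse [13]. Square-summable variations give uniqueness [9, 14], the exponent is sharp [2], and mixing can fail [1]. The sharp examples of [2] take majority votes over long windows. That is not available in (1), where the past acts through a linear filter and a Lipschitz function.

### New results

Assume $|h_{ij}|\le\bar h_{ij}$, with $\bar h_{ij}$ bounded, nonincreasing and integrable. We impose a growth condition.

**(D)** There are $\mu_i\ge1$ and kernels $0\le g_{ij}\le\bar h_{ij}$ such that, for every configuration,
$$\lambda_i(t)\le\mu_i-1+\sum_j\int_{(-\infty,t)} g_{ij}(t-s)N_j(ds),$$
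and the matrix $G=(\int g_{ij})$ is subcritical.

For finite $I$, subcritical means spectral radius below 1. For infinite $I$, it means that $\bar m=\sum_kG^k\mu$ has finite entries, that each column of $\sum_kG^k$ is summable, and that $\sum_j\bar m_j(\bar h_{ij}(0)+\int\bar h_{ij})<\infty$ for each $i$.

On a finite network, bounded rates satisfy (D) with $g=0$. If $\varphi_i(u)\le c+\gamma_i u^+$, one can take $g_{ij}=\gamma_ih_{ij}^+$, so inhibition is unrestricted. For finite $I$, put $\bar h=\sum_{ij}\bar h_{ij}$ and $H(t)=\int_t^\infty\bar h$.

**Theorem 1.** *Assume (D) and one of the following:*

- *(a) $I$ is finite, $\inf\varphi_i>0$ for all $i$, and $H\in L^2$;*
- *(b) $I$ is finite and $H\in L^1$;*
- *(c) (D) holds with $g_{ij}=|h_{ij}|$.*

*Then there is a stationary solution with finite intensities. Its restriction to any bounded window can be sampled exactly by an algorithm that stops almost surely.*

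*In cases (a) and (b) it is the only stationary solution with finite intensities. In case (a), start from any past $x$ of linear growth, meaning $x([-u,0))=O(1+u)$. Then the law of the whole future after time $t$ converges in total variation to the stationary one.*

Uniqueness in case (c), for finite $I$, is in [4]. The algorithm uses exact real arithmetic, evaluations of the model's functions and constants, and draws from fixed distributions built from the kernels. We claim no bound on its running time.

The main result is the converse.

**Theorem 2.** *Let $\varphi=2+\tanh$. There is a kernel $h$ satisfying $|h(t)|\le C_\alpha(1+t)^{-\alpha}$ for every $\alpha<3/2$, such that the one-dimensional equation (1) has a solution $N$ whose law is invariant under integer time shifts and*
$$\Big|\,\mathbb E\int_0^1e^{-2\pi it}N(dt)\Big|\ge\frac14 .$$
*Consequently:*

1. *The time shifts of $N$ form a circle of distinct solutions.*
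2. *From some pasts of linear growth, the process does not converge in law.*
3. *The network of two uncoupled copies has uncountably many stationary solutions.*

Consider finite networks with Lipschitz rates bounded above and away from zero. The bound $|h_{ij}(t)|\le C(1+t)^{-\alpha}$ therefore guarantees uniqueness and stability if $\alpha>3/2$, and guarantees neither if $\alpha<3/2$. The endpoint $\alpha=3/2$ is not decided here. Our kernel oscillates, and we make no claim about monotone kernels below the threshold.

We use two standard facts about relative entropy. First, $1-\mathrm{TV}(P,P')\ge\frac12e^{-\mathrm{Ent}(P|P')}$. Second, if $P,P'$ are point-process laws with intensity functionals $\lambda,\lambda'$, Girsanov's formula gives

$$\mathrm{Ent}(P|P')\le\mathbb E_P\sum_i\int\frac{(\lambda_i-\lambda_i')^2}{\lambda_i'}\,dt.\tag{2}$$

## 2. Proof of Theorem 1

### 2.1 Uniqueness and stability

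This part adapts the square-summability idea of [9, 14]. Assume (a) or (b), and put $H_*=\bar h+H$. By monotonicity, a past of linear growth contributes at most $CH_*(t)$ to the argument of each $\varphi_i$ at time $t\ge0$.

Let $P_x,P_{x'}$ be the laws of the future given two such pasts. In case (a), $H_*\in L^2$, so (2) gives $\mathrm{Ent}(P_x|P_{x'})<\infty$. In case (b), thinning a common Poisson measure keeps the two futures equal with probability at least $\exp(-C\int H_*)$. In both cases $\mathrm{TV}(P_x,P_{x'})<1$.

Let $N,N'$ be independent stationary solutions with finite intensities. Their pasts have linear growth by the ergodic theorem. Let $1-\delta_t$ be the total variation distance between their conditional future laws at time $t$. The process $\delta_t$ is stationary and positive, so $\limsup_{t\to\infty}\delta_t>0$. For any event $A$ in the future tail $\sigma$-field, martingale convergence gives
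$$|1_A(N)-1_A(N')|\le1-\limsup\delta_t<1 .$$
Thus the two laws are trivial and equal on the tail. By the ergodic theorem they coincide.

In case (a), $P_x$ is absolutely continuous with respect to every $P_{x'}$, hence with respect to the stationary law on $[0,\infty)$. Tail triviality and backward martingale convergence of the density give convergence in variation.

### 2.2 Thinning a dominating process

Let $\bar N$ be the stationary linear Hawkes process with baselines $\mu_i$ and kernels $g_{ij}$, and let $\bar\lambda_i$ be its intensities. It is a Poisson process of finite clusters and has mean intensities $\bar m$.

Give each point $\zeta=(i,t)$ of $\bar N$ a status $X_\zeta\in\{0,1\}$. Let $p_\zeta(X)=\lambda_i(t)/\bar\lambda_i(t)$, where $\lambda_i$ is computed from the points with status 1. By (D), $\lambda_i\le\bar\lambda_i-1$. Almost surely all the sums involved converge absolutely, so each $p_\zeta$ is continuous on $\{0,1\}^{\bar N}$.

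Given $\bar N$, call a law on statuses *admissible* if, for each $\zeta$, the probability of $X_\zeta=1$ given all earlier statuses is $p_\zeta(X)$.

**Lemma 3.** *Almost surely there is exactly one admissible law. Under it, the points with status 1 form a stationary solution.*

*Proof.* Set the statuses to 0 outside a bounded window and sample those inside in time order. Every limit point, as the window grows, is admissible.

*Uniqueness in cases (a) and (b).* Two assignments of statuses before time 0 change $\lambda_i(t)$ by at most $CH_*(t)$, where $C$ depends only on $\bar N$.

In case (a), the relative entropy of the two Bernoulli laws at a point $(i,t)$ is at most
$$\frac{(\lambda-\lambda')^2}{\lambda'(\bar\lambda-\lambda')}\le C H_*(t)^2.$$
In case (b), they can be coupled to agree with probability at least $(1+|\lambda-\lambda'|)^{-1}\ge e^{-CH_*(t)}$.

Since $\bar N$ has linear growth, the sum of $H_*^2$, respectively $H_*$, over its points after time 0 is finite. So any two admissible laws, restricted to $[0,\infty)$, are at distance at most $1-\delta(\bar N)$, with $\delta(\bar N)>0$. By stationarity and recurrence, such a bound holds with a fixed $\delta>0$ on $[t,\infty)$ along a sequence $t\to-\infty$. Hence no two admissible laws are mutually singular.

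Suppose $P\ne P'$ are admissible, and let $Q=(P+P')/2$. The laws $P$ and $Q$ have the same conditional laws given the statuses before $t$. So $dP/dQ$ is measurable with respect to those statuses, for every $t$. Conditioning $Q$ on $\{dP/dQ>1\}$ and on its complement gives two singular admissible laws, a contradiction.

*Uniqueness in case (c).* We use a sandwich as in [16]. Attach independent uniform marks $u_\zeta$ and start with every point undecided. After round $k$, the possible values of $\lambda_i(t)$ lie in a predictable interval. Its length is at most the sum of $|h_{ij}(t-s)|$ over undecided points $(j,s)$. In round $k+1$, accept $\zeta$ if $u_\zeta\bar\lambda$ is below this interval, and reject it if $u_\zeta\bar\lambda$ is above.

The points undecided after round $k$ have mean intensities at most $G^k\bar m\to0$. So every point is eventually decided.

Any admissible law can be realized with independent uniform marks such that $X_\zeta=1\{u_\zeta\le p_\zeta(X)\}$: given $X$, draw each mark uniformly on the appropriate side of $p_\zeta(X)$. By induction the decisions agree with $X$. This proves uniqueness.

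*The intensity.* By uniqueness, the admissible law is shift-equivariant and is the limit of the finite-window laws. So it is measurable in $\bar N$, and the law of the statuses before $t$ depends only on $\bar N$ before $t$. Thus $\bar N$ keeps the intensity $\bar\lambda$ in the joint filtration, and the accepted points have intensity $\bar\lambda p=\lambda$. ∎

### 2.3 Exact sampling

The next lemma combines Palm sampling [8] with the record-breaker method [17].

Take finite sets $I_n\uparrow I$ and let $W_n=I_n\times[-n,n]$. Choose increasing bounded windows $B_n\supset W_n$, with $B_0=\emptyset$. Extending the kernels by zero to negative times, put
$$f_n(j,s)=1_{(j,s)\notin B_n}\sum_{i\in I_n}\sup_{|t|\le n}\bar h_{ij}(t-s).$$
We take $B_n$ so large that $c_n:=\mathbb E\bar N(f_n)\le2^{-n}(n+1)^{-2}$ for $n\ge1$.

Let *shell $n$* consist of the clusters that meet $B_{n+1}$ but not $B_n$. The shells are finite and independent. Let $S_n$ be the sum of $f_n$ over the points of shell $n$.

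**Lemma 4.** *One can sample an integer $n_*$, and then the shells one at a time, each in finite time, so that $\bar N$ has the correct law and $S_n\le2^{-n}$ for all $n\ge n_*$.*

*Proof.* Let $\mathcal Q$ be the intensity measure of clusters $\mathcal C$. Iterating Mecke's formula along an ancestral line shows how to sample from the normalized measure $\mathcal C(f)\mathcal Q(d\mathcal C)$:

1. Draw a point $(j,s)$ with density proportional to $\bar m_jf(j,s)$.
2. Make it an immigrant with probability $\mu_j/\bar m_j$. Otherwise give it a parent of type $l$ at lag $u$, with sub-probability density $\bar m_lg_{jl}(u)/\bar m_j$, and repeat with the parent.
3. Attach independent ordinary offspring to every point of this line.

The line is finite because $G^k\bar m\to0$.

To sample the clusters meeting a bounded window $B$, draw a Poisson number of such clusters, with mean $\mathbb E\bar N(B)$ and $f=1_B$. Keep each with probability $1/\mathcal C(B)$. In particular we can sample any shell.

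Now flag each $n\ge1$ independently with probability $(n+1)^{-2}$. The probability of no flag from $n$ onwards is $n/(n+1)$, so the whole finite set of flags can be sampled. Let $n_*\ge 1$ exceed all flags.

If $n$ is flagged and $c_n>0$, propose an ordinary shell plus one cluster drawn from $\mathcal C(f_n)\mathcal Q(d\mathcal C)/c_n$. If the extra cluster belongs to shell $n$ and the resulting sum satisfies $S_n>2^{-n}$, accept with probability $(n+1)^2c_n/S_n\le1$. By Mecke's formula, the sub-probability law of flagged and accepted proposals is the law of shell $n$ restricted to $\{S_n>2^{-n}\}$.

In all other cases, sample the shell conditioned on $S_n\le2^{-n}$, by rejection. ∎

Let $W$ be the target window, and take $n\ge n_*$ with $W\subset W_n$. Reveal the shells $0,\dots,n-1$. At a point $\zeta$ of $W_n$, the unrevealed points change $\lambda$ and $\bar\lambda$ by at most $2^{1-n}$. So $p_\zeta$ is within $2^{2-n}$ of the value $p^n_\zeta$ computed from the revealed points.

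Consider the laws on the statuses of revealed points under which, at every $\zeta\in W_n$, the conditional acceptance probability is within $2^{2-n}$ of $p^n_\zeta$. They form a polytope that contains the marginal of the admissible law. For each assignment $a$ of statuses in $W$, a finite linear program gives its minimal probability $q_n(a)$ over this polytope.

Every limit point of laws from these polytopes is admissible, by continuity of $p_\zeta$. By compactness and Lemma 3, $q_n(a)$ converges from below to the true conditional probability of $a$ given $\bar N$.

Replace $q_n$ by its running maximum, and set it to 0 before the first stage. At stage $n$, allot to each $a$ a new subinterval of $[0,1]$ of length $q_n(a)-q_{n-1}(a)$. Stop when an independent uniform variable falls in an allotted interval, and output the corresponding thinning. This stops almost surely and has the correct law. Theorem 1 is proved. ∎

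## 3. Proof of Theorem 2: a tower of oscillators

We build the kernel scale by scale. At level $n$ the process is an oscillator whose phase diffuses on a time scale $T_n$. A periodic force of size $b_n$ locks its phase, although $|b_n|^2T_n$ is only polynomial in $n$. Level $n+1$ supplies this force from a much longer average of the process's own past. Each level loses a fraction $O(n^{-2})$ of the amplitude, so the oscillation survives. The relation $|b_n|\approx T_n^{-1/2}$ produces the exponent $3/2$.

Levels are indexed by $n\ge n_0$. Put
$$z(t)=e^{2\pi it},\qquad R=25,\qquad K_n=e^{n^5},\qquad d_n=e^{-n^6}.$$
Positive constants $C,c$ do not depend on $n$ or $n_0$, and $n_0$ is chosen large at the end. We repeatedly use $K_n^Cd_n^{\,c}\to0$. We identify $\mathbb C$ with $\mathbb R^2$, and a dot denotes the Euclidean product.

### 3.1 The systems

*System $n$ with forcing $y\in\mathbb C$* has complex filters $A_{n_0},\dots,A_n$ satisfying
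$$dA_{n_0}=(2\pi i-1)A_{n_0}\,dt+dN,\qquad \dot A_j=\Big(i\omega_j-\frac1{L_j}\Big)A_j+\frac{A_{j-1}}{L_j}.$$
The intensity of $N$ is
$$\varphi\Big(\operatorname{Re}\Big[\sum_{j\le n}w_jA_j(t-)+b_n\,y\,z(t)\Big]\Big).$$
The system also comes with an integer time unit $T_n\ge L_n$. We will have $L_{n_0}=T_{n_0}=1$, $w_{n_0}=0$, $L_{j+1}=T_j/d_j$, and real $\omega_j$ with $|\omega_j|\le7$.

Write $X=(A_j)_{j\le n}$, let $|x|$ be the maximum norm, and set $V(x)=1+|x|$. Starting from $X_0=x$,
$$A_j(t)=A_j^0(t)+\int_0^tk_j(t-u)N(du),$$
where $A^0$ is the solution with no points. With $\varrho_j(t)=L_j^{-1}e^{-t/L_j}$, we have

$$|k_j|\le\varrho_{n_0}*\dots*\varrho_j\le2\varrho_j,\quad |k_j'|\le C\varrho_j,\quad |A_j^0(t)|\le2|x|e^{-t/L_j},\quad|\dot A^0_j(t)|\le C|x|e^{-t/L_j}.\tag{3}$$

Here we used $\prod_{l<j}(1-L_l/L_j)^{-1}\le2$.

Any point process of intensity at most 3 is contained in a Poisson process of rate 3. The integral of the convolution in (3) against that process has mean at most 3 and centered $L^p$ norm at most $C_pL_j^{-1/2}$. Hence, for every $p\ge1$ and any such driving process,

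$$\|X_t\|_{L^p}\le C_p+2|x|e^{-t/L_n},\qquad \mathbb P\big(|A_n(t)|>4+2|x|e^{-t/L_n}\big)\le C_pL_n^{-p}.\tag{4}$$

The pair $(X,s)$, with $s=t\bmod1$, is Markov. Let $P^y_t$ and $\mathcal G^y$ be its semigroup and extended generator, **with time measured in units of $T_n$**. For $p=1,2$, let $\mathcal B_p$ be the space of functions $F(x,s)$ with $F$ and $\nabla_xF$ continuous, and with finite norm
$$\|F\|_p=\sup\frac{|F|+L_n^{-2}|\nabla_xF|}{V^p}.$$

An absolute constant $b_*\ge1$ will be fixed in §3.2. Put $C_0=12b_*^2$. The first induction hypothesis is the following.

**(H1)** We have $|b_n|^2T_n\le C_0n^4$ and $|b_n|+\sum_{j\le n}|w_j|\le C_0$. For $|y|\le R$, $p=1,2$ and $F\in\mathcal B_p$, there is a function $\Pi^yF$ of $s$ alone such that
$$\|P^y_lF-\Pi^yF\|_p\le K_ne^{-l/K_n}\|F\|_p\qquad(l=0,1,2,\dots).$$

**Lemma 5.** *Under (H1), for $|y|\le R$ there are a unique invariant law $\pi^y$ and a bounded operator $\mathcal S^y$ on $\mathcal B_p$ such that*
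$$\mathcal G^y\mathcal S^yF=\pi^yF-F,\qquad\pi^y\mathcal S^yF=0 .$$
*Both are smooth in $y$, and their derivatives of orders 0 to 4 have operator norm at most $K_n^C$.*

*Proof.* For $t\le1$, write $P_t^yF$ as an expectation under a unit Poisson process, with likelihood $Z$. Given the points, $X$ does not depend on $y$ and is affine in $x$.

Under the system's law, $\partial_y\log Z$ is a martingale integral with $L^q$ norm at most $C_q|b_n|\sqrt{T_n}$. Higher $y$-derivatives have $L^q$ norm $O(|b_n|^2T_n)$. Derivatives of $\log Z$ involving one $x$-derivative are $O(L_n)$ in $L^q$, by (3). By (4) and Hölder's inequality, each $y$-derivative of $P_t^y$ of fixed order has operator norm at most $Cn^C$.

Put $Q=P_1^y$. By (H1) and (4), $\Pi F(s)$ is the integral of $F$ against the unique $Q$-invariant law with clock value $s$. Averaging over $s$ gives $\pi$.

The operator $B=(1-Q+\Pi)^{-1}$ has norm at most $K_n^C$. Since $Q$ fixes functions of $s$ for every $y$,
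$$\partial\Pi=\Pi(\partial Q)B,\qquad \partial B=B(\partial Q-\partial\Pi)B .$$
This bounds their derivatives. For $\pi F=0$, set $\bar P=\int_0^1P_t\,dt$ and
$$\mathcal SF=\int_0^1(1-t)P_tF\,dt+\bar PB\bar PF .$$
Since $T_n$ is an integer, $\Pi\bar PF=0$, so the second term equals $\int_0^\infty P_t\bar PF\,dt$. The generator maps the two terms to $\bar PF-F$ and $-\bar PF$. For general $F$, apply this to $F-\pi F$. ∎

The *output* of system $n$ is $Y=A_n\overline{z(s)}$. Define
$$M(y)=\pi^yY,\qquad m_n=M(1),\qquad U(y)=M(y)/m_n-y .$$
Define a symmetric matrix $a(y)$ by
$$\ell\cdot a(y)\ell=\pi^y(g\,\mathcal S^yg),\qquad g=\ell\cdot Y/m_n,\quad \ell\in\mathbb R^2.$$

The map $(s,y)\mapsto(s+\delta,\,y\overline{z(\delta)})$ preserves the dynamics and rotates $Y$. So $M$, $U$ and $a$ are equivariant under rotations. In particular $U(0)=0$ and $a(0)$ is scalar. Also $U(1)=0$ by definition.

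**(H2)** $\operatorname{Re}U(r)\ge\frac13\min(r,1-r)$ on $[0,1]$, and $\operatorname{Re}U(r)\le-\frac13(r-1)$ on $[1,R]$.

For $y=re^{i\theta}$ with $\frac12\le r\le\frac32$, define the phase
$$\Theta(y)=\theta+\chi(r),\qquad\chi(r)=-\int_1^r\frac{\operatorname{Im}U(u)}{u\operatorname{Re}U(u)}\,du .$$
Then $U\cdot\nabla\Theta=0$. Dividing the numerator and denominator by $u-1$ shows that $\|\chi\|_{C^3}\le K_n^C$. Put $D_n=(\nabla\Theta\cdot a\nabla\Theta)(1)$.

**(H3)** $a(0)\ge\frac13\,\mathrm{Id}$, $\;a(1)\le50\,\mathrm{Id}$, and $\frac12n^{-4}\le D_n\le3$.

**(H4)** $|m_n|\ge\frac14$ and $\sigma_n:=|b_n|^2T_nD_n\le6b_*^2$.

### 3.2 The first level

Let $\Psi$ be smooth, bounded and increasing on $[0,\infty)$, with $\Psi(0)=0<\Psi'(0)$ and $t\Psi'(t)\to0$. For large $\beta$, the function $\psi(r)=\Psi(\beta r)/\Psi(\beta)$ satisfies

$$\psi(r)\ge\tfrac32r\ \text{ on }[0,\tfrac12],\qquad\psi'\le\tfrac12\ \text{ on }[\tfrac12,R],\qquad\psi(1)=1.\tag{5}$$

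So $\psi(r)-r$ satisfies (H2) with $\frac12$ in place of $\frac13$.

Take $b_{n_0}=b_*$. Then $N$ is an inhomogeneous Poisson process. Two filters driven by it approach each other at rate $e^{-t}$, which gives (H1). For $r\ge0$,
$$M(r)=\Psi(b_*r),\qquad\Psi(t)=\int_0^1\cos(2\pi u)\tanh(t\cos2\pi u)\,du\ \uparrow\ 2/\pi .$$
Fix $b_*$ so large that (5) holds and $m_{n_0}\ge\frac12$. Then (H2) holds and $\chi=0$.

The number $2\ell\cdot a\ell$ is the asymptotic variance of $\int\ell\cdot Y/m_{n_0}\,dt$. Since $\int_0^t Y=\int_0^t\bar z\,dN+Y_0-Y_t$ and $1\le\varphi\le3$, we get $\frac12\,\mathrm{Id}\le a\le3\,\mathrm{Id}$. This gives (H3), and (H4) with $\sigma_{n_0}\le3b_*^2$.

### 3.3 The induction step

Assume (H1)–(H4) up to level $n$. We drop the index $n$ and write a subscript $+$ for level $n+1$. Put
$$\mathcal D=(Y/m-y)\cdot\nabla_y,\qquad U_2=\pi^y\big[\mathcal D\,\mathcal S^y(Y/m)\big],\qquad v=\big(a:\nabla^2\Theta+U_2\cdot\nabla\Theta\big)(1).$$
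The field $U_2$ is equivariant, and $|v|\le K^C$. With $\beta=(n+1)^2$, define

$$L_+=\frac Td,\quad w_+=\frac bm,\quad \omega_+=2\pi-\frac{d^2v}T,\quad T_+=\Big\lceil\frac T{d^2D}\Big\rceil,\quad b_+=\frac{b\,d\,D\,\beta}{1+i\chi'(1)} .\tag{6}$$

**Proposition 6.** *Level $n+1$ satisfies (H1)–(H3), and*
$$|m_+|\ge(1-Cn^{-2})|m|,\qquad\sigma_+\le(1+Cn^{-2})\sigma .$$

Since $\sum n^{-2}<\infty$, (H4) then also holds at every level when $n_0$ is large.

The size bounds in (H1) follow directly from (6): we have $|b_+|^2T_+\le2\sigma\beta^2$, $|b_+|\le|b|/2$ and $|w_+|\le4|b|$. Also $(|w_+|L_+)^2\le16\sigma T_+$, and likewise at the lower levels. Hence

$$\sum_{j\le n+1}|w_j|L_j\le C\sqrt{T_+},\qquad T_+/L_+\ge\frac1{3d},\qquad n^6\le\log L_+\le Cn^7.\tag{7}$$

The rest of the proof has four steps. Throughout, system $n+1$ has a forcing $y_+$ with $|y_+|\le R$.

#### Step 1: averaging

Put
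$$\kappa=\frac{D\beta y_+}{1+i\chi'(1)},\qquad y=\frac{Y_+}m+d\kappa=re^{i\theta}.$$
The lower filters evolve exactly as system $n$ with the time-dependent forcing $y$. In time units of $T$, we have $\dot Y_+=d(Y-Y_+)-id^2vY_+$. So the generator of system $n+1$ in these units is
$$\hat{\mathcal G}=\mathcal G^y+d\,\mathcal D+d^2(\kappa-ivy+ivd\kappa)\cdot\nabla_y .$$

We use perturbed test functions [19]. Let $F(y)$ be $C^3$ and constant for $r\ge R-\frac12$. Set
$$F_1=\mathcal S^y\mathcal DF,\qquad F_2=\mathcal S^y\mathcal DF_1,\qquad\tilde F=F+dF_1+d^2F_2 .$$
Write $|F|_k=\sum_{j=1}^k|\nabla^jF(y)|$. We have $\pi^y\mathcal DF=U\cdot\nabla F$ and $\pi^y\mathcal DF_1=a:\nabla^2F+U_2\cdot\nabla F$. Lemma 5 therefore gives, pointwise,

$$\begin{aligned}|\tilde F-F|&\le K^Cd\,V^2|F|_2,\\ \hat{\mathcal G}\tilde F&=d\,U\cdot\nabla F+d^2\big[a:\nabla^2F+(U_2+\kappa-ivy)\cdot\nabla F\big]+O(K^Cd^3V^3|F|_3).\end{aligned}\tag{8}$$

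The correctors are $C^1$ in $y$. By their Poisson equations, they have continuous derivatives along the flow of $(x,s)$. With (4), this justifies Dynkin's formula for $\tilde F$.

#### Step 2: the amplitude concentrates

Start system $n+1$ from $|x|\le L_+^2$, and let $\langle\cdot\rangle$ denote expectation averaged over the time interval $[T_+/4,T_+/2]$. In units of $T$, this interval has length at least $d^{-2}/12$. On it, (4) and (7) show that $V$ has bounded moments and that
$$\mathbb E\,V^31_{r\ge R-1}\le Cd^2,$$
because $r\ge R-1$ forces $|Y_+|>5$. The same bounds hold under any invariant law.

Choose a smooth radial function $W$ such that:

- $W=\text{const}-\log(r^2+d)$ on $[0,\frac14]$;
- $W'\le-\frac12$ on $[\frac14,\frac12]$;
- $W=(r-1)^4$ on $[\frac12,R-1]$;
- $W$ is constant for $r\ge R-\frac12$, and has bounded $C^3$ norm on $r\ge\frac14$.

We claim that

$$\hat{\mathcal G}\tilde W\le-cd\min\{1,(r-1)^4\}+K^Cd^3V^{12}+K^Cd\,V^31_{r\ge R-1}.\tag{9}$$

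For $r\le\frac14$, (H2) and (H3) give
$$d\,U\cdot\nabla W+d^2a(0):\nabla^2W\le-\frac{2d\,r^2}{3(r^2+d)}-\frac{4d^3}{3(r^2+d)^2}\le-\frac d3 .$$
The other terms of (8) are $O(K^Cd^{3/2}V^3)$, since $|a(y)-a(0)|\le K^Cr$ and $|\nabla^jW|\le C(r^2+d)^{-j/2}$. By Young's inequality they are at most $d/6+K^Cd^3V^{12}$.

For $\frac14\le r\le R-1$, (8) is at most $-cd(r-1)^4+K^Cd^2(r-1)^2+K^Cd^3V^3$, and Young's inequality absorbs the middle term. For $r\ge R-1$ the claim is immediate. This proves (9).

Now apply Dynkin's formula. The boundary terms are at most $K^C$, and they cancel under an invariant law $\pi_+$. Therefore

$$\big\langle\min\{1,(r-1)^4\}\big\rangle\le K^Cd,\qquad\pi_+\big(\min\{1,(r-1)^4\}\big)\le K^Cd^2.\tag{10}$$

We also need a bound with no factor $K$. Take a fixed smooth radial $W_2$ equal to $(r-1)^2$ on $[\frac12,R-1]$, nonincreasing on $[0,\frac12]$, and constant near 0 and for $r\ge R-\frac12$. By (H3), the bracket in (8) is at most 100 at $r=1$. Thus
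$$\hat{\mathcal G}\tilde W_2\le-\tfrac23d(r-1)^21_{\frac12\le r\le R-1}+100d^2+K^C\big(d^2\min\{1,|r-1|\}+d^3V^3+dV^31_{r\ge R-1}\big).$$
The boundary terms are now $O(1)$. Dynkin's formula and (10) give $\langle(r-1)^21_{1/2\le r\le R-1}\rangle\le Cd$. So, for an absolute constant $C$,

$$\big\langle1_{|r-1|>C\sqrt d}\big\rangle\le\tfrac1{10}.\tag{11}$$

#### Step 3: mixing

**Claim.** *Two copies of system $n+1$ started from $(x,s)$ and $(\tilde x,s)$, with $|x|,|\tilde x|\le L_+^2$, can be coupled so that $|X-\tilde X|\le L_+^{-3}$ at time $T_+$ with probability at least $q=e^{-Cn^4}$.*

First run the copies independently. By (4) and (11), there is a deterministic $t_1\in[T_+/4,T_+/2]$ at which, with probability at least $\frac12$, both satisfy $|X|\le C$ and $|r-1|\le C\sqrt d$. Condition on two such states.

It suffices to construct two point processes on $[t_1,T_+]$ with two properties. Their laws must have relative entropy at most $E=Cn^4$ with respect to the true laws. Their filters must end within $L_+^{-3}$ of each other with probability at least $\frac12$.

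To see that this suffices, note that each log-density exceeds $8(E+1)$ with probability at most $\frac18$. Discard those events, and multiply the remaining joint measure by $e^{-8(E+1)}$. Its marginals are dominated by the true laws, so it extends to a true coupling.

We construct the processes in three stages. All have intensity at most 3, so (4) applies. By the chain rule and convexity of entropy, it is enough to add the conditional costs (2) of the stages.

*(i) Align the top filters.* Let $\alpha,\tilde\alpha$ be the values of the top filters at time $t_1$. Their moduli differ by $O(\sqrt d)$. Choose $\Delta\in[0,1]$ with $|z(\Delta)\alpha-\tilde\alpha|\le C\sqrt d$, and let the first copy run ahead for time $\Delta$.

*(ii) Merge the lower filters.* Let $u$ be each copy's elapsed time from the start of this stage. For a time $\tau=\lceil K^3\rceil T$, drive both copies as system $n$ with the common force $w_+\tilde\alpha z(u)$. This corresponds to the forcing $\tilde\alpha/m$, of modulus at most 2.

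By (H1) at level $n$ and Kantorovich duality, the lower filters can be coupled so that their final distance, truncated at 1, has mean at most $CKe^{-K^2}$. This is $o(1/L_+)$ by (7).

In real time, $|\dot Y_+|\le CV/L_+$. Since $\tau/L_+\le K^Cd$, both top filters stay within $O(\sqrt d)$ of $\tilde\alpha z(u)$ in $L^2$. The cost of this stage is therefore at most
$$C\tau\big(|w_+|^2d+|b_+|^2\big)\le Cn^4 .$$

With probability at least $\frac34$, the stage ends with both states bounded by $C$, the lower filters within $1/L_+$, and the top filters within $C\sqrt d$. Otherwise, let both copies follow the true dynamics from then on.

*(iii) Remove the time lag.* This is a Mermin–Wagner deformation [20], applied to time. The first copy is at time $t_2+\Delta$ and the second is at $t_2=t_1+\tau$. Let the first follow the true dynamics. When it has a point at $t_2+\Delta+u$, give the second a point at
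$$t_2+u+\Delta\min(1,u/S),\qquad S=T_+/8 .$$

We compare the resulting intensity of the second process with the intensity that system $n+1$ prescribes from its history. There are three differences.

- The mismatch of initial states contributes at most $C(L_+^{-1}+|w_+|\sqrt d)e^{-u/L_+}$. Its squared integral is at most $C(1+|b|^2T)\le Cn^4$.
- The forcing terms contribute $O(|b_+|)$, at cost $C|b_+|^2T_+\le Cn^4$.
- The stretch multiplies the intensity by $1+O(1/S)$, and increases a lag $l$ by at most $l/S$.

By (3), the change of lags contributes at most
$$\frac CS\sum_j|w_j|\Big(ue^{-u/L_j}+\sum_{u_i<u}(u-u_i)\varrho_j(u-u_i)\Big),$$
where the $u_i$ are the points of the first copy. By Poisson domination and (7), this has $L^2$ norm at most $CS^{-1}\sum_j|w_j|L_j\le CT_+^{-1/2}$. So the whole stretch costs $O(1)$.

For $u\ge S$ the two processes have the same points, and at least $T_+/4$ time remains. By (3), (4) and (7), their filters then end within $L_+^{-3}$ with probability $1-o(1)$. This proves the claim.

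We now deduce (H1) at level $n+1$ by a weak Harris argument [11]. Let $Q$ be the transition operator over time $T_+$, and put
$$J(x)=1+(|x|/L_+)^p,\qquad [F]=\sup\frac{\max(|F|,\,L_+^{-2}|\nabla_xF|)}{J}.$$
Let $F$ be real with $[F]\le1$. By (4), $|QF|\le1+CJ/L_+$. Differentiating the likelihood as in Lemma 5, and using (3), gives $L_+^{-2}|\nabla_xQF|\le CJ/L_+$.

For $|x|,|\tilde x|\le L_+^2$, we have $\mathbb E\,(J(X_{T_+})-1)\le C/L_+$. So the claim gives
$$|QF(x,s)-QF(\tilde x,s)|\le2(1-q)+C/L_+ .$$

Let $\gamma(s)$ be the midpoint of the range of $QF(\cdot,s)$ on this ball. Outside the ball $J\ge L_+$, so there $|QF-\gamma|\le J/2$. Since $1/L_+=o(q)$, we obtain $[QF-\gamma]\le1-q/2$.

The operator $Q$ fixes functions of $s$, so this can be iterated. Also $[QF]\le C\|F\|_p$ and $\|F\|_p\le2[F]$. Therefore $Q^lF$ converges to a function of $s$, with error at most $Cq^{-1}(1-q/2)^l\|F\|_p$. As $q=e^{-Cn^4}$, this proves (H1) with $K_+=e^{(n+1)^5}$.

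#### Step 4: the phase is a diffusion on the circle

Let $\pi_+$ be the invariant law, and let $\mathcal G_+=(T_+/T)\hat{\mathcal G}$ be the generator in units of $T_+$. Consider
$$\mathcal Lf=f''+\operatorname{Im}(\beta y_+e^{-i\theta})f' .$$
Its invariant law $\nu$ has density proportional to $\exp\operatorname{Re}(\beta y_+e^{-i\theta})$. Direct integration shows that, on centered functions, $(-\mathcal L)^{-1}$ maps $C^k$ to $C^{k+2}$ with norm at most $e^{C\beta}\le K$, for $k=0,1$.

Apply (8) to $F=\xi(r)f(\Theta)$, where $\xi$ is a cutoff supported in $[\frac12,\frac32]$ and equal to 1 on $[\frac34,\frac54]$. The first-order term vanishes where $|r-1|\le\frac14$. On the unit circle,
$$(-ivy)\cdot\nabla\Theta=-v,\qquad\kappa\cdot\nabla\Theta=\operatorname{Im}\big(\kappa(1+i\chi'(1))e^{-i\theta}\big).$$
By equivariance and the definitions of $v$ and $\kappa$, the bracket in (8) equals $D\mathcal Lf(\theta)$ there. Hence
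$$|\mathcal G_+\tilde F-\mathcal Lf(\theta)|\le K^C\|f\|_{C^3}\big(d^{-1}1_{|r-1|>1/4}+\min\{1,|r-1|\}+dV^3\big).$$

Write $\eta$ for any quantity of the form $K^C\sqrt d$. By (10) and (4),

$$\begin{gathered}\|\tilde F-f(\theta)\|_{L^1(\pi_+)}+\|\mathcal G_+\tilde F-\mathcal Lf(\theta)\|_{L^1(\pi_+)}\le\eta\|f\|_{C^3},\\ \|Y_+/m-e^{i\theta}\|_{L^2(\pi_+)}\le\eta.\end{gathered}\tag{12}$$

Since $\pi_+\mathcal G_+\tilde F=0$, solving the Poisson equation for $\mathcal L$ gives, for every $C^1$ function $f_0$ on the circle,

$$|\pi_+(f_0(\theta))-\nu f_0|\le\eta\|f_0\|_{C^1}.\tag{13}$$

*The response.* Let $\Phi=I_1/I_0$ be the ratio of modified Bessel functions, so that $\Phi(t)$ is the mean of $\cos\theta$ under the density proportional to $e^{t\cos\theta}$. It is increasing, with $\Phi(0)=0$ and $\Phi'(0)=\frac12$. Laplace's method gives $\Phi(t)=1-O(1/t)$ and $\Phi'(t)=O(t^{-2})$.

For real $y_+\in[0,R]$, (12) and (13) give
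$$M_+(y_+)=m\big(\Phi(\beta y_+)+O(\eta)\big).$$
In particular $|m_+|\ge(1-Cn^{-2})|m|$.

By Lemma 5 at level $n+1$, the error has second derivative at most $K^C$. By interpolation it is $O(K^Cd^{1/4})$ in $C^1$. Thus
$$M_+(y_+)/m_+-\Phi(\beta y_+)/\Phi(\beta)$$
is $o(1)$ in $C^1$. It vanishes at 0 and at 1, so (5) gives (H2). We also get $\chi_+'(1)=O(K^Cd^{1/4})$.

*The covariance.* For a unit vector $\ell$, put
$$g=\ell\cdot\frac{Y_+-M_+(y_+)}{m_+},\qquad g_0=\ell\cdot\frac{e^{i\theta}-\nu(e^{i\theta})}{\Phi(\beta)}.$$
Then $g_0$ is bounded and $\|g-g_0\|_{L^2(\pi_+)}\le\eta$.

The resolvent $\mathcal R=(\varepsilon-\mathcal G_+)^{-1}$ has norm at most $1/\varepsilon$ on $L^1(\pi_+)$ and on $L^2(\pi_+)$. Let $f=(\varepsilon-\mathcal L)^{-1}g_0$. Since $-\mathcal Lf=g_0-\varepsilon f$ and $\|\varepsilon f\|_\infty\le\|g_0\|_\infty$, we have $\|f\|_{C^3}\le K^C$ for $\varepsilon\le1$.

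By (12), $\|(\varepsilon-\mathcal G_+)\tilde F-g_0\|_{L^1}\le\eta$, so $\|\mathcal Rg_0-f\|_{L^1}\le\eta/\varepsilon$. Together with (13), this gives
$$\pi_+(g\mathcal Rg)=\nu(g_0f)+O(\eta/\varepsilon).$$

Next, $\mathcal Rg=\mathcal S_+g-\varepsilon\mathcal R\mathcal S_+g$, and $\|\mathcal R\mathcal S_+g\|_{L^2}\le2\|\mathcal S_+^2g\|_{L^2}\le K^C$. The same holds for $\mathcal L$. Taking $\varepsilon=d^{1/4}$ yields

$$\ell\cdot a_+(y_+)\ell=\nu\big(g_0(-\mathcal L)^{-1}g_0\big)+O(K^Cd^{1/4}).\tag{14}$$

At $y_+=0$ the main term is $1/(2\Phi(\beta)^2)\ge\frac12$.

At $y_+=1$, put $\rho=e^{\beta\cos\theta}$. If $-\mathcal Lu=f_0$, then $(\rho u')'=-\rho f_0$ and $\nu(f_0u)=\nu(u'^2)$.

- For $f_0=\cos\theta-\Phi(\beta)$, the function $u'$ is odd and equals $\rho(\theta)^{-1}\int_\theta^\pi\rho f_0$ on $[0,\pi]$. Since $\rho$ decreases there, $|u'|\le2\pi$.
- For $f_0=\sin\theta$, we have $u'=\beta^{-1}\big(1-1/(I_0(\beta)\rho)\big)$. Therefore $\nu(u'^2)=\beta^{-2}(1-I_0(\beta)^{-2})$.

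The cross term vanishes by parity. So (14) and the bound on $\chi_+'(1)$ give $a_+(1)\le50\,\mathrm{Id}$ and
$$D_+=\beta^{-2}\big(1+O(n^{-2})\big).$$
This proves (H3). Finally, (6) gives
$$\sigma_+\le(1+d)\,\sigma\beta^2D_+\le(1+Cn^{-2})\sigma .$$
Proposition 6 is proved. ∎

### 3.4 Passing to the limit

**The kernel.** Define $h=\operatorname{Re}\sum_nw_nk_n$. By (6) and (H1),
$$|w_{n+1}|^2L_{n+1}\le Cn^4e^{n^6},\qquad\log L_{n+1}\ge\sum_{j=n_0}^nj^6\sim n^7/7 .$$
Hence $|w_n|\le L_n^{-1/2+o(1)}$. By (3), $h$ is bounded and integrable. For $0\le\alpha<3/2$,
$$t^\alpha|h(t)|\le2\sum_n|w_n|\,t^\alpha\varrho_n(t)\le C\sum_n|w_n|L_n^{\alpha-1}<\infty .$$

**The solution.** Let $N^{(n)}$ be the two-sided, 1-periodic version of system $n$ with $y=1$. By (3) and (4), its filters are $A_j=k_j*N^{(n)}$. By periodicity,
$$m_n=\Big(\int_0^\infty k_n\bar z\,dt\Big)\ \mathbb E\int_0^1\bar z\,dN^{(n)}.$$
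The first factor has modulus at most 1, so the second has modulus at least $\frac14$.

Each $N^{(n)}$ is dominated by a Poisson process of rate 3. So a subsequence converges in law to a process $N$, and local counts are uniformly integrable. The limit is 1-periodic in law, and $\gamma_*=\mathbb E\int_0^1\bar z\,dN$ satisfies $|\gamma_*|\ge\frac14$.

To see that $N$ solves (1), fix $t_0$. Let $f$ be continuous with compact support in $(t_0,\infty)$, and let $\Gamma$ be a bounded continuous local functional of the points before $t_0$. Since $b_n\to0$ and the partial sums defining $h$ converge in $L^1$,
$$\mathbb E\Big[\Gamma(N^{(n)})\Big(\int f\,dN^{(n)}-\int f(t)\,\varphi\big(h*N^{(n)}(t)\big)\,dt\Big)\Big]\to0 .$$
Replacing $h$ by a continuous $\tilde h$ with compact support in $(0,\infty)$ changes this expectation by $O(\|h-\tilde h\|_1)$. That bound is uniform in $n$ and also holds for $N$. With $\tilde h$, the functional is continuous and uniformly integrable. Hence the expectation vanishes for $N$, which identifies its intensity as $\varphi(h*N)$.

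**The consequences.** Shifting $N$ by $\delta$ multiplies $\gamma_*$ by $\overline{z(\delta)}$, so the shifts with $\delta\in[0,1)$ have distinct laws.

Suppose the process converged in law from almost every past of $N$. By dominated convergence,
$$\mathbb E\int_t^{t+1}\overline{z(u-t)}\,N(du)=z(t)\gamma_*$$
would converge as $t\to\infty$. It does not.

Finally, take two independent copies of $N$. Shift the second by $\delta$, and then shift both by a common independent uniform variable on $[0,1]$. The result is a stationary solution of the uncoupled two-component system, and
$$\mathbb E\Big[\int_0^1\bar z\,dN_1\ \int_0^1z\,dN_2\Big]=|\gamma_*|^2z(\delta).$$
These stationary laws are distinct for $\delta\in[0,1)$. Theorem 2 is proved. ∎
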